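\documentclass[11pt, oneside, a4paper]{article}
\usepackage{geometry}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{titlesec}
\titleformat{\subsection}[runin]{\bfseries}{\thesubsection.}{0.2em}{}[.\hspace{0.4em}-- ]
\titleformat{\section}{\centering\Large\bfseries}{\thesection.}{0.2em}{}[]
\usepackage{hyperref}

\newtheorem{itheo}{Theorem}
\renewcommand{\theitheo}{\Alph{itheo}}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{ex}[prop]{Example}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\SG}{\mathtt{SG}}
\newcommand{\hTag}{h_{\mathrm{Tag},K}}
\newcommand{\covol}{\mathcal{D}}
\newcommand{\V}{\mathbf{V}}
\newcommand{\LL}{\mathfrak{L}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\nz}{\smallsetminus\{0\}}
\DeclareMathOperator{\ord}{ord}

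\title{The parallelogram inequality for Drinfeld modules\\ by inclusion--exclusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\centerline{\rule{7cm}{0.5pt}}
\paragraph{Abstract --}
We give a short proof of the parallelogram inequality of Baker--Griffon--Pazuki for the Taguchi height of Drinfeld modules. Gauss's lemma expresses the variation of the height at a finite place as a sum over the points of the kernel of the isogeny, and the inequality becomes the inclusion $G\cup H\subseteq G+H$. The argument computes the difference between the two sides. A few more lines remove the hypothesis of stable reduction.

\medskip
\noindent\textit{2020 Math. Subj. Classification:} 11G09, 11G50.

\centerline{\rule{7cm}{0.5pt}}

\section*{Introduction}

Let $A=\F_q[T]$, let $K$ be a finite extension of $K_0=\F_q(T)$, and let $\phi$ be a Drinfeld $A$-module over $K$. Write $\SG_K(\phi)$ for the set of kernels of $K$-isogenies with source $\phi$. This set is closed under sums and intersections, and each $G\in\SG_K(\phi)$ defines a quotient $\phi/G$. We are interested in the Taguchi height $\hTag(\phi/G)$ as a function of $G$ (definitions are recalled in sections~\ref{sec:isog} and~\ref{sec:heights}). The purpose of this note is to give a simple proof of the following statement.

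\begin{itheo}\label{thm:main}
Let $\phi$ be a Drinfeld module of rank $r\geqslant 1$ over $K$, and let $G,H\in\SG_K(\phi)$. Then
\[ \hTag\big(\phi/(G\cap H)\big)+\hTag\big(\phi/(G+H)\big)\leqslant \hTag(\phi/G)+\hTag(\phi/H). \]
The same inequality holds for the local height $\hTag^v$ at every place $v$ of $K$, with equality if $v$ is infinite.
\end{itheo}

When $\phi$ has stable reduction at all finite places, this is the main theorem of Baker, Griffon and Pazuki \cite{BGP25}. To our knowledge, the case of unstable reduction is new. The model for such inequalities is R\'emond's theorem \cite{Re22} on the Faltings height of abelian varieties over number fields, which Griffon, Le~Fourn and Pazuki \cite{GLP26} carried over to function fields.

\bigskip

The idea of our proof is to let each point of the kernel make its own contribution to the height. In the stable case it can be summed up in one formula.

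\begin{itheo}\label{thm:formula}
Assume that $\phi$ has stable reduction at all finite places of $K$. There is an explicit function $w_\phi:\overline{K}{}^\ast\to\R_{\geqslant 0}$, given by \eqref{eq:weight}, such that for all $G\in\SG_K(\phi)$,
\[ \hTag(\phi/G)=\hTag(\phi)+\frac1r\dim_{\F_q}G-\sum_{\beta\in G\nz}w_\phi(\beta). \]
Hence the right-hand side in Theorem~\ref{thm:main} exceeds the left-hand side by the sum of $w_\phi(\beta)$ over the points $\beta$ of $G+H$ which lie neither in $G$ nor in $H$.
\end{itheo}

This is an explicit form of Taguchi's isogeny lemma \cite[Lemma 5.5]{Tag93}, where the last term appears as the degree of a different (see also \cite[\S3]{Ran23}). We do not use that lemma. The sum over $G$ is analogous to the degree of a finite flat group scheme in Fargues's Harder--Narasimhan theory \cite{Far10}.

\bigskip

Let us compare our argument with that of \cite{BGP25}, which is the only earlier proof we know of. Both use two facts due to Taguchi: the index formula for covolumes (Lemma~\ref{lem:covol}), and the rule by which the valuation polygon of an isogeny transports local heights (Proposition~\ref{prop:finite}). We prove both here, in a few lines each.

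The difference is in the inequality itself. At a finite place, \cite{BGP25} passes to the GCD and LCM of twisted polynomials, identifies the slopes of their polygons with root-counting functions, proves a multiplicative and then an additive inequality for these functions, and integrates. We replace all these steps by the factorization of the isogeny into linear factors, as an ordinary polynomial. At an infinite place we only need the index of one lattice in another, so sums and intersections of lattices play no role. Apart from textbook algebra, we take for granted only what is needed to define $\phi/G$ and $\hTag$.

\paragraph{General notation --}
A place of $K$ is infinite if it lies above the place $\infty$ of $K_0$, and finite otherwise. The two sets of places are denoted by $M_K^\infty$ and $M_K^f$. For each $v\in M_K^f$, we normalize the valuation by $\ord_v(K^\ast)=\Z$ and we fix, once and for all, an extension of $\ord_v$ to $\overline{K}$. The completed algebraic closure $\C_\infty$ of $K_{0,\infty}$ carries the absolute value with $|T|_\infty=q$. We identify $K\{\tau\}$ with the ring of $\F_q$-linear polynomials in $K[x]$ under composition, by $\tau=x^q$.

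\numberwithin{equation}{section}
\section{Isogenies and lattices}\label{sec:isog}

This section contains only classical material.

\subsection{Quotients of Drinfeld modules}
A Drinfeld module of rank $r\geqslant1$ over $K$ is an $\F_q$-algebra morphism $\phi:A\to K\{\tau\}$, $a\mapsto\phi_a$, with
\[ \phi_T=T+g_1\tau+\dots+g_r\tau^r,\qquad g_r\neq0. \]
It makes $K^{\mathrm{sep}}$ into an $A$-module, and $\SG_K(\phi)$ is the set of its finite Galois-stable submodules. For $G\in\SG_K(\phi)$, the polynomial
\begin{equation}\label{eq:fG}
 f_G(x)=x\prod_{\beta\in G\nz}\Big(1-\frac{x}{\beta}\Big)
\end{equation}
lies in $K\{\tau\}$. The quotient $\phi/G$ is the unique Drinfeld module $\psi$ over $K$ such that
\begin{equation}\label{eq:isog}
 f_G\circ\phi_T=\psi_T\circ f_G,
\end{equation}
and it has rank $r$ (see \cite[\S3.3]{Pap23}). This is the normalization of $\phi/G$ used in \cite{BGP25}.

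\subsection{Lattices and covolumes}\label{sec:lattices}
If $\phi$ is a Drinfeld module of rank $r$ over $\C_\infty$, there is a unique $\F_q$-linear power series $\ee_\phi(z)=z+\cdots$ such that $\ee_\phi(Tz)=\phi_T(\ee_\phi(z))$. It defines a surjective map $\C_\infty\to\C_\infty$ whose kernel $\Lambda_\phi$ is a lattice of rank $r$, that is, a discrete free $A$-submodule of rank $r$ (see \cite[Chap.~5]{Pap23}).

Every lattice $\Lambda$ of rank $r$ has a successive minimum basis: an $A$-basis $\eta_1,\dots,\eta_r$ in which each $\eta_k$ is a shortest element of $\Lambda\smallsetminus(A\eta_1+\dots+A\eta_{k-1})$. The covolume $\covol(\Lambda)=\prod_k|\eta_k|_\infty$ does not depend on the choice of such a basis. The next lemma is \cite[Lemma 4.1(3)]{BPR21}, which rests on \cite[Proposition 4.4]{Tag93}. We include a proof for completeness.

\begin{lem}\label{lem:covol}
If $\Lambda\subseteq\Lambda'$ are lattices of rank $r$, then $\covol(\Lambda)=(\Lambda':\Lambda)\,\covol(\Lambda')$.
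\end{lem}
\begin{proof}
A successive minimum basis satisfies $|\sum a_i\eta_i|_\infty=\max|a_i\eta_i|_\infty$ for $a_i\in A$, hence for $a_i\in K_0$. Indeed, suppose this fails. Let $I$ be the set of indices attaining the maximum, let $k=\max I$, and let $c_iT^{d_i}$ be the leading term of $a_i$. Then $d_i\geqslant d_k$ for $i\in I$, and $\sum_{i\in I}c_iT^{d_i-d_k}\eta_i$ is shorter than $\eta_k$, a contradiction.

Now take such bases $(\eta_j)$ of $\Lambda$ and $(\eta_i')$ of $\Lambda'$, and write $\eta_j=\sum_i m_{ij}\eta'_i$. Then $|m_{ij}|_\infty\leqslant|\eta_j|_\infty/|\eta'_i|_\infty$, so $M=(m_{ij})$ satisfies $|\det M|_\infty\leqslant\covol(\Lambda)/\covol(\Lambda')$. The same argument for $M^{-1}$ gives the opposite inequality. Finally $|\det M|_\infty=(\Lambda':\Lambda)$, by the theory of elementary divisors.
\end{proof}

\section{Valuation polygons}\label{sec:polygons}

Fix $v\in M_K^f$. The valuation polygon of a non-zero polynomial $P=\sum b_ix^i\in\overline K[x]$, additive or not, is the function
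\[ \V_P(z)=\min_i\{\ord_v(b_i)+iz\},\qquad z\in\R. \]
If $P(0)=0$, it is an increasing homeomorphism of $\R$. If $P\in K[x]$, it maps $\Z$ into $\Z$.

Gauss's lemma states that $\V_{PQ}=\V_P+\V_Q$. (The inequality $\geqslant$ is clear. For the converse, look at the coefficient of $x^{i+j}$ in $PQ$, where $i$ and $j$ are the least indices attaining the minima for $P$ and $Q$.) We use it through two consequences. The first is the non-archimedean Jensen formula for $f_G$, and the second is essentially \cite[Lemma 1.2]{Tag91}. We abbreviate $\V_{f_G}$ to $\V_G$.

\begin{lem}
For $G\in\SG_K(\phi)$ and $z\in\R$, we have
\begin{equation}\label{eq:jensen}
 \V_G(z)=z-\sum_{\beta\in G\nz}\max\{0,\ \ord_v(\beta)-z\}.
\end{equation}
For non-zero $P,Q\in\overline K[x]$ with $Q(0)=0$, we have
\begin{equation}\label{eq:compose}
 \V_{P\circ Q}=\V_P\circ\V_Q.
\end{equation}
\end{lem}
\begin{proof}
Since $\V_{1-x/\beta}(z)=\min\{0,z-\ord_v(\beta)\}$, Gauss's lemma applied to \eqref{eq:fG} gives \eqref{eq:jensen}. By the same lemma, it suffices to check \eqref{eq:compose} when $P$ is constant, which is trivial, and when $P=x-\alpha$. In the latter case both sides equal $\min\{\V_Q,\ord_v(\alpha)\}$, because $Q$ has no constant term.
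\end{proof}

\section{Heights of quotients}\label{sec:heights}

From now on, $\phi$ is a Drinfeld module of rank $r\geqslant1$ over $K$.

\subsection{Taguchi height}
We follow \cite[\S4]{BGP25}; see also \cite[\S5]{Tag93} and \cite[\S5.1]{Wei20}. For $v\in M_K^\infty$, view $\phi$ over $\C_\infty$ through an embedding of $K$ which induces $v$, and set
\[ \hTag^v(\phi)=-\frac1r\log_q\covol(\Lambda_\phi). \]
For $v\in M_K^f$ and non-constant $a\in A$, write $\phi_a=\sum_i g_{a,i}\tau^i$ and set
\[ L_v(\phi_a)=-\min_{i\geqslant1}\frac{\ord_v(g_{a,i})}{q^i-1},\qquad
 \LL_v(\phi)=\sup_a L_v(\phi_a),\qquad
 \hTag^v(\phi)=\lceil\LL_v(\phi)\rceil. \]
Lemma~\ref{lem:L} will show that $\LL_v(\phi)=L_v(\phi_T)$, which is finite, and zero for almost all $v$. The Taguchi height is
\begin{equation}\label{eq:height}
 \hTag(\phi)=\frac{1}{[K:K_0]}\bigg(\sum_{v\in M_K^f}\deg(v)\,\hTag^v(\phi)+\sum_{v\in M_K^\infty}n_v\,\hTag^v(\phi)\bigg),
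\end{equation}
where $\deg(v)$ is the degree over $\F_q$ of the residue field and $n_v=[K_v:K_{0,\infty}]$. For Theorem~\ref{thm:main}, all that matters about these weights is that they are positive.

The module $\phi$ has stable reduction at $v\in M_K^f$ if, for some $c\in K^\ast$, the coefficients $c^{q^i-1}g_i$ ($i\geqslant1$) of $c^{-1}\phi_Tc$ have minimal valuation $0$. This condition on $c$ reads $\ord_v(c)=L_v(\phi_T)$, so stable reduction at $v$ means that $L_v(\phi_T)\in\Z$.

\begin{lem}\label{lem:L}
Let $v\in M_K^f$. Then $\LL_v(\phi)=L_v(\phi_T)=\min\{z\in\R\mid \V_{\phi_T}(z)\geqslant z\}$.
\end{lem}
\begin{proof}
Since $g_{a,0}=a$ is integral at $v$, the condition $\V_{\phi_a}(z)\geqslant z$ is equivalent to $z\geqslant L_v(\phi_a)$. This gives the second equality. For fixed $z$, the $P\in K\{\tau\}$ with $\V_P(z)\geqslant z$ form, together with $0$, an $\F_q$-subalgebra, by the ultrametric inequality and \eqref{eq:compose}. If it contains $\phi_T$, it contains every $\phi_a$. Hence $L_v(\phi_a)\leqslant L_v(\phi_T)$.
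\end{proof}

\subsection{Local heights of a quotient}
Let $G\in\SG_K(\phi)$, and write $\psi=\phi/G$.

\begin{prop}\label{prop:infinite}
For $v\in M_K^\infty$, we have $\hTag^v(\phi/G)=\hTag^v(\phi)+\frac1r\dim_{\F_q}G$.
\end{prop}
\begin{proof}
By \eqref{eq:isog}, the series $f_G\circ\ee_\phi=z+\cdots$ satisfies the functional equation of $\ee_\psi$, so the two are equal. Thus $\Lambda_\psi=\ee_\phi^{-1}(G)$, which contains $\Lambda_\phi$ with index $|G|$. Now apply Lemma~\ref{lem:covol}.
\end{proof}

The rule at finite places goes back to \cite[Lemma 2.3]{Tag93}; see also \cite[\S4.5]{BGP25}.

\begin{prop}\label{prop:finite}
For $v\in M_K^f$, we have $\LL_v(\phi/G)=\V_G\big(\LL_v(\phi)\big)$. If $\phi$ has stable reduction at $v$, this number is an integer, and therefore equals $\hTag^v(\phi/G)$.
\end{prop}
\begin{proof}
By \eqref{eq:isog} and \eqref{eq:compose}, we have $\V_G\circ\V_{\phi_T}=\V_{\psi_T}\circ\V_G$. So the increasing bijection $\V_G$ maps $\{z\mid\V_{\phi_T}(z)\geqslant z\}$ onto $\{z\mid\V_{\psi_T}(z)\geqslant z\}$. By Lemma~\ref{lem:L}, the least elements of these sets are $\LL_v(\phi)$ and $\LL_v(\psi)$. The last assertion follows from $\V_G(\Z)\subseteq\Z$.
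\end{proof}

\section{Parallelogram inequalities}

Let $G,H\in\SG_K(\phi)$. By \eqref{eq:height}, it is enough to prove Theorem~\ref{thm:main} one place at a time.

\subsection{Infinite places}\label{sec:par.infinite}
The required equality follows from Proposition~\ref{prop:infinite}, since
\[ \dim_{\F_q}(G\cap H)+\dim_{\F_q}(G+H)=\dim_{\F_q}G+\dim_{\F_q}H. \]

\subsection{Finite places of stable reduction}\label{sec:par.stable}
Let $v$ be any finite place, and let $S$ be the complement of $G\cup H$ in $G+H$. By inclusion--exclusion, the indicator functions satisfy
\begin{equation}\label{eq:incl.excl}
 \mathbf 1_{G\cap H}+\mathbf 1_{G+H}=\mathbf 1_G+\mathbf 1_H+\mathbf 1_S.
\end{equation}
The summand in \eqref{eq:jensen} is non-negative and does not depend on $G$. Hence, for all $z\in\R$,
\begin{equation}\label{eq:key}
 \V_G(z)+\V_H(z)-\V_{G\cap H}(z)-\V_{G+H}(z)=\sum_{\beta\in S}\max\{0,\ \ord_v(\beta)-z\}\geqslant0.
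\end{equation}
Take $z=\LL_v(\phi)$. If $\phi$ has stable reduction at $v$, the four terms on the left are the four local Taguchi heights, by Proposition~\ref{prop:finite}. \emph{This completes the proof of the main theorem of \cite{BGP25}.}\qed

\medskip
Whatever the reduction, these four terms are the values of $\psi\mapsto L_v(\psi_T)$ at the four quotients. So \eqref{eq:key} also contains the inequality of \cite{BGP25} for the local graded height.

\subsection{Arbitrary finite places}
By Proposition~\ref{prop:finite}, the general case follows if we show that, for all $z\in\R$,
\begin{equation}\label{eq:ceil}
 \lceil\V_{G\cap H}(z)\rceil+\lceil\V_{G+H}(z)\rceil\leqslant\lceil\V_G(z)\rceil+\lceil\V_H(z)\rceil.
\end{equation}
Replace $z$ by the least $z'\geqslant z$ at which $\V_G$ or $\V_H$ takes an integer value. This leaves the right-hand side unchanged and does not decrease the left-hand side. By symmetry, we may thus assume that $\V_G(z)\in\Z$.

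Right division in $K\{\tau\}$ gives $f_{G+H}=u\circ f_G$ with $u\in K\{\tau\}$: the remainder is zero because it vanishes on $G$ and has degree less than $|G|$ in $x$. By \eqref{eq:compose}, the number $\V_{G+H}(z)=\V_u(\V_G(z))$ is an integer too. Each side of the inequality
\[ \V_{G\cap H}(z)+\V_{G+H}(z)\leqslant\V_G(z)+\V_H(z), \]
which is \eqref{eq:key}, now has an integer term. Taking ceilings gives \eqref{eq:ceil}, and Theorem~\ref{thm:main} is proved.\qed

\subsection{The exact formula}
Assume that $\phi$ has stable reduction at all finite places. For $\beta\in\overline K{}^\ast$, set
\begin{equation}\label{eq:weight}
 w_\phi(\beta)=\frac1{[K:K_0]}\sum_{v\in M_K^f}\deg(v)\,\max\{0,\ \ord_v(\beta)-\LL_v(\phi)\}.
\end{equation}
Almost all terms of this sum vanish. Insert Propositions~\ref{prop:infinite} and~\ref{prop:finite} in \eqref{eq:height}, expand $\V_G$ by \eqref{eq:jensen}, and use $\sum_{v\in M_K^\infty}n_v=[K:K_0]$. This gives the formula of Theorem~\ref{thm:formula}. Its last assertion follows from \S\ref{sec:par.infinite} and \eqref{eq:incl.excl}.\qed

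\begin{ex}
Let $\phi_T=T+\tau^2$, let $K$ be the splitting field of $\phi_T(x)$ over $K_0$, and let $G,H$ be two distinct $\F_q$-lines in $\ker\phi_T$. We have $\LL_v(\phi)=0$ at every finite place. Each non-zero $\beta\in\ker\phi_T$ satisfies $\beta^{q^2-1}=-T$, so $w_\phi(\beta)=1/(q^2-1)$. Theorem~\ref{thm:formula} gives $\hTag(\phi/(G+H))=\hTag(\phi)$, as it must, since $\phi/\ker\phi_T\simeq\phi$. The set $S$ has $(q-1)^2$ elements, so the two sides in Theorem~\ref{thm:main} differ by $(q-1)/(q+1)$.
\end{ex}

\centerline{\rule{10cm}{.5pt}}

\end{document}
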